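\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hibi's conjecture for bounded straightening laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

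\begin{abstract}
Which lattices carry a homogeneous algebra with straightening laws that is a domain? Hibi conjectured in 1987 that all of them are Cohen-Macaulay. We prove this, over every field, when the straightening relation of each pair $x,y$ involves only elements below $x\vee y$. In this case the lattice is even homotopy Cohen-Macaulay, each of its intervals carries such a domain again, and the associated projective variety is rational. We do not settle the conjecture for arbitrary straightening relations.
\end{abstract}

\maketitle

\section{Introduction}

An algebra with straightening laws (ASL) on a finite poset has a basis indexed by the multichains of the poset, together with rules that rewrite the product of two incomparable elements in this basis. Setting all such products equal to zero gives the Stanley-Reisner ring of the order complex. One of the two rings is Cohen-Macaulay exactly when the other is: one implication goes back to \cite{Eis80,DEP82}, and the converse is due to Conca and Varbaro \cite{CV20}. The classical examples, such as coordinate rings of Grassmannians, are Cohen-Macaulay domains. It is an old question to what extent being a domain is responsible for being Cohen-Macaulay.

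A poset is called \emph{integral} if, over some field, it carries an ASL which is a domain and whose generators all have degree one. Hibi showed that distributive lattices are integral, and proposed the following \cite{Hib87}.

\begin{conjecture}[Hibi]\label{conj}
Every integral lattice is Cohen-Macaulay.
\end{conjecture}

The lattice hypothesis is needed. Homogeneous ASL domains of dimension three are Cohen-Macaulay \cite{HW85}, but in characteristic two Terai found one of dimension four which is not \cite{Ter94}. With generators of different degrees there are such examples over every field \cite{HQ26}. In the positive direction, the order complex of an integral poset is pure and strongly connected, by a theorem of Kalkbrener and Sturmfels \cite{KS95}. The work closest to ours is that of Matsushita, Miyashita and Tani \cite{MMT26}. They show that for join- or meet-semidistributive lattices strong connectedness already implies shellability, so that Conjecture \ref{conj} holds for these lattices.

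In this paper the lattice is arbitrary, and the restriction is on the relations. On a lattice, the straightening relation of two incomparable elements has the form
\[
xy=\sum_i c_i\,\gamma_i\delta_i,\qquad \gamma_i\le\delta_i,\quad \gamma_i\le x\wedge y .
\]
The axioms put no upper bound on the $\delta_i$. We call the ASL \emph{bounded} if always $\delta_i\le x\vee y$. Equivalently, every lower interval of the lattice generates an ASL of its own. Hibi's relations $xy=(x\wedge y)(x\vee y)$ are bounded, and so are those of the non-distributive example in \cite{MMT26}. For a lattice $L$ carrying a bounded ASL domain $R$, over a field of any characteristic, we prove the following.
\begin{enumerate}[1.]
\item $L$ is homotopy Cohen-Macaulay. Hence $L$ is Cohen-Macaulay over every field, and $R$ is a Cohen-Macaulay ring (Theorem \ref{t:main}).
\item Every interval of $L$ carries a bounded ASL domain, and $\Proj R$ is rational (Corollary \ref{c:intervals}).
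\end{enumerate}
The first statement remains true if the $\delta_i$ are also allowed to be comparable to all of $L$ (Corollary \ref{c:cone}). It applies to every ASL domain with a multigrading that detects the order of $L$ (Corollary \ref{c:fine}). These results fall short of Conjecture \ref{conj}, which remains open in general. Remark \ref{r:limit} shows where our argument stops.

The proof attaches to each $z\in L$ a subfield of the function field of $\Proj R$, whose transcendence degree is the rank of $z$ (Section \ref{s:fibres}). Algebraic independence over these fields then replaces semimodularity, which $L$ need not satisfy. The main step is an exchange property for atoms, Proposition \ref{p:exchange}. In Section \ref{s:conn} we turn it into connectivity. That part is modelled on the homotopy complementation method of Bj\"orner and Walker \cite{BW83}, and our auxiliary posets play the role of the geometric semilattices of Wachs and Walker \cite{WW86}.

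\section{Bounded straightening laws}\label{s:setup}

Let $L$ be a finite lattice, with least element $\zero$ and greatest element $\one$. We write $x\lessdot y$ if $y$ covers $x$. The elements covering $\zero$ are the \emph{atoms}. Closed and open intervals are denoted by $[x,y]$ and $(x,y)$.

Let $R$ be a graded algebra over a field $\KK=R_0$, generated by a copy of $L$ inside $R_1$. A \emph{standard monomial} is a product $x_1\cdots x_d$ with $x_1\le\dots\le x_d$.

\begin{definition}
We say that $R$ is an \emph{ASL on $L$} if the following hold.
\begin{enumerate}[\upshape (i)]
\item The standard monomials form a $\KK$-basis of $R$.
\item If $x,y\in L$ and the standard monomial $\gamma\delta$, with $\gamma\le\delta$, occurs in $xy$, then $\gamma\le x\wedge y$.
\end{enumerate}
The ASL is \emph{bounded} if in (ii) we also have $\delta\le x\vee y$.
\end{definition}

Thus all our ASL are homogeneous. For comparable $x$ and $y$ both inequalities hold trivially. The lattice $L$ is a basis of $R_1$, and by (ii)
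\begin{equation}\label{e:meet}
x\wedge y=\zero\quad\Longrightarrow\quad xy\in\zero R_1 .
\end{equation}
Here and below, $\zero$ in a formula is the generator of $R$ given by the least element of $L$.

\begin{example}
The following ASL domains are bounded.
\begin{enumerate}[\upshape (i)]
\item The Hibi ring of a distributive lattice \cite{Hib87}.
\item The cone over a rational normal curve of degree $k$, on the lattice of rank two with atoms $a_1,\dots,a_k$. Its relations are $(c_i-c_j)a_ia_j=\zero(a_i-a_j)$, for distinct $c_1,\dots,c_k\in\KK$.
\item The toric ring on the seven-element lattice $L_7$ in \cite[Section 4]{MMT26}. This lattice is not upper semimodular.
\end{enumerate}
The Segre product of two bounded ASL is a bounded ASL on the product lattice. The usual ASL structure of a Grassmannian is in general not bounded, as the relation $p_{14}p_{23}=p_{13}p_{24}-p_{12}p_{34}$ shows.
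\end{example}

\begin{remark}\label{r:lower}
If $R$ is bounded and $z\in L$, then the subalgebra generated by $[\zero,z]$ is a bounded ASL on $[\zero,z]$. Indeed, a straightening relation replaces a non-standard monomial by monomials that are smaller in the reverse lexicographic order given by a linear extension of $L$. By boundedness this process never leaves $[\zero,z]$.
\end{remark}

For atoms, \eqref{e:meet} has a converse.

\begin{lemma}\label{l:colon}
Let $R$ be an ASL on $L$, let $u$ be an atom and let $\ell\in R_1$. If $u\ell\in\zero R_1$, then no element $y\ge u$ occurs in $\ell$.
\end{lemma}
\begin{proof}
Write $\ell=\sum c_yy$. If $y\not\ge u$, then $u\wedge y=\zero$. So \eqref{e:meet} gives $\sum_{y\ge u}c_y\,uy\in\zero R_1$. The monomials $uy$ in this sum are standard, and they differ from the standard monomials $\zero x$ that span $\zero R_1$.
\end{proof}

Topological statements about a poset refer to its order complex. A complex is $(-1)$-connected if it is not empty, and every complex is $k$-connected for $k\le-2$. A graded lattice is \emph{homotopy Cohen-Macaulay} if $(x,y)$ is $(\rk y-\rk x-3)$-connected for all $x<y$. By Reisner's criterion such a lattice is Cohen-Macaulay over every field. Every ASL on it is then a Cohen-Macaulay ring \cite{Eis80,DEP82}. We use three standard facts, for which we refer to \cite[Sections 9 and 10]{Bjo95}.

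\begin{lemma}\label{l:top}
\begin{enumerate}[\upshape (i)]
\item Let $Q\subset L$ and $b\in Q$. If $z\vee b\in Q$ for all $z\in Q$, then $Q$ is contractible.
\item For $j,k\ge-2$, the join of a $j$-connected and a $k$-connected complex is $(j+k+2)$-connected.
\item Let $Q$ be a poset and $z\in Q$. If $Q\setminus\{z\}$ is $k$-connected and the join $Q_{<z}*Q_{>z}$ is $(k-1)$-connected, then $Q$ is $k$-connected.
\end{enumerate}
\end{lemma}

\section{Generic fibres}\label{s:fibres}

From here up to Theorem \ref{t:main}, $R$ is a bounded ASL domain on $L$ over $\KK$. For $x,w\in L$ we define, inside the field of fractions of $R$,
\[
\bar x=x/\zero,\qquad \KK_w=\KK(\bar x: x\le w),\qquad R^w=\KK_w[L].
\]
The field $\KK_{\one}$ is the function field of $\Proj R$. The elements of $\KK_w$ have degree zero, so $R^w$ is a graded domain over $\KK_w$. It is the coordinate ring of the generic fibre of the projection given by $[\zero,w]$. We show that it is an ASL on $[w,\one]$, starting with the case of an atom.

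\begin{lemma}\label{l:atom}
Let $a$ be an atom. Then $\bar a$ is transcendental over $\KK$, and $R^a$ is a bounded ASL on $[a,\one]$ over $\KK_a=\KK(\bar a)$. Every $x\in L$ is a $\KK_a$-linear combination of elements of $[a,a\vee x]$.
\end{lemma}
\begin{proof}
Put $\eps=\zero/a$. Suppose that $\sum_{i=0}^n\eps^is_i=0$, where the $s_i$ are $\KK$-linear combinations of standard monomials on $[a,\one]$. Then $\sum_i\zero^ia^{n-i}s_i=0$. This is a relation among distinct standard monomials of $R$, so all $s_i$ vanish. Hence $\eps$ is transcendental, and the standard monomials on $[a,\one]$ are linearly independent over $\KK(\eps)=\KK_a$.

Let $A$ be the local ring $\KK[\eps]_{(\eps)}$. For $y\ge a$, let $M_y$ be the $A$-span of $[a,y]$. We claim that
\begin{equation}\label{e:small}
x\in\eps M_y\qquad\text{whenever } x\le y \text{ and } x\not\ge a .
\end{equation}
For such an $x$ we have $a\wedge x=\zero$ and $a\vee x\le y$. By boundedness $ax=\zero\ell_x$, with $\ell_x$ in the $\KK$-span of $[\zero,y]$. In other words, $x=\eps\ell_x$. Collect these elements $x$ in a vector $\mathbf{x}$. We obtain $(\mathrm{Id}-\eps T)\mathbf{x}=\eps\mathbf{m}$, where $T$ is a square matrix over $\KK$ and $\mathbf{m}$ has entries in $M_y$. The matrix $\mathrm{Id}-\eps T$ is invertible over $A$, so \eqref{e:small} follows. Taking $y=a\vee x$ gives the last assertion of the lemma.

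Let $B$ be the $A$-span of $R_d$. By \eqref{e:small}, a standard monomial of degree $d$ with a factor outside $[a,\one]$ belongs to $\eps B$. By Nakayama's lemma, the standard monomials of degree $d$ on $[a,\one]$ span $B$. So they form a basis of $R^a_d$.

It remains to check the shape of the relations. Let $x,y\ge a$, and put $m=x\wedge y$ and $j=x\vee y$. Consider the finitely generated $A$-module $N=M_m\cdot M_j$, which contains $xy$. Let $N'\subset N$ be spanned by the standard monomials $\gamma\delta$ with $a\le\gamma\le m$ and $\gamma\le\delta\le j$. Take $u\in[a,m]$ and $v\in[a,j]$, and expand $uv$ in $R$. Each standard monomial $\gamma\delta$ that occurs satisfies $\gamma\le m$ and $\delta\le j$. If $\gamma\ge a$, then it lies in $N'$. Otherwise $\gamma\in\eps M_m$ and $\delta\in M_j$ by \eqref{e:small}, so it lies in $\eps N$. Thus $N=N'+\eps N$, and Nakayama's lemma gives $N=N'$. Hence $xy\in N'$, as required.
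\end{proof}

\begin{proposition}\label{p:fibre}
Let $\zero=w_0\lessdot w_1\lessdot\dots\lessdot w_r=w$ be a saturated chain.
\begin{enumerate}[\upshape (i)]
\item The elements $\bar w_1,\dots,\bar w_r$ are algebraically independent over $\KK$ and generate $\KK_w$.
\item $R^w$ is a bounded ASL domain on $[w,\one]$ over $\KK_w$.
\item Every $x\in L$ is a $\KK_w$-linear combination of elements of $[w,w\vee x]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k_0=\KK$ and $k_i=k_{i-1}(w_i/w_{i-1})=\KK(\bar w_1,\dots,\bar w_i)$. Apply Lemma \ref{l:atom} $r$ times. We find that $k_i$ is transcendental over $k_{i-1}$, that $k_i[L]$ is a bounded ASL domain on $[w_i,\one]$ over $k_i$, and that every $x$ lies in the $k_i$-span of $[w_i,w_i\vee x]$. For $x\le w$ the last statement says that $x\in k_r\,w$. Therefore $k_r=\KK_w$.
\end{proof}

\begin{corollary}\label{c:intervals}
\begin{enumerate}[\upshape (i)]
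\item $L$ is graded, and $\rk w$ is the transcendence degree of $\KK_w$ over $\KK$.
\item $\KK_{\one}$ is purely transcendental over each $\KK_w$. In particular, $\KK_w$ is algebraically closed in $\KK_{\one}$, and $\Proj R$ is rational.
\item Every interval $[w,z]$ carries a bounded ASL domain over $\KK_w$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{p:fibre} (i), applied to saturated chains through $w$. Part (iii) follows from Proposition \ref{p:fibre} (ii) and Remark \ref{r:lower}.
\end{proof}

\begin{remark}\label{r:relative}
Everything we prove for $R$ may be applied to $R^w$. Its least element is $w$, its atoms are the covers of $w$, and the role of $\bar y$ is played by $y/w$. This differs from $\bar y$ by a nonzero factor in $\KK_w$. By Proposition \ref{p:fibre} (iii), the field that $R^w$ attaches to an element $z\ge w$ is again $\KK_z$.
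\end{remark}

\section{Independent atoms}\label{s:atoms}

\begin{definition}
A set $G$ of atoms is \emph{independent over $z\in L$} if the functions $\bar a$, for $a\in G$, are algebraically independent over $\KK_z$. It is \emph{independent} if it is independent over $\zero$.
\end{definition}

We first determine which elements can appear when we pass to a generic fibre.

\begin{lemma}\label{l:support}
Assume that $x\wedge w=\zero$, and write $x=\sum_{y\ge w}c_yy$ with $c_y\in\KK_w$. If $c_y\ne0$ and $w\lessdot u\le y$, then $u=w\vee b$ for some atom $b\le x$.
\end{lemma}
\begin{proof}
If $u\wedge x=\zero$, then $ux\in\zero R_1\subset wR^w_1$ by \eqref{e:meet}. Lemma \ref{l:colon}, applied to $R^w$, would then give $c_y=0$. So there is an atom $b\le u\wedge x$. We have $b\not\le w$, hence $u=w\vee b$.
\end{proof}

\begin{corollary}\label{c:cover}
Let $a$ be an atom with $\bar a\notin\KK_w$. Then $u=w\vee a$ covers $w$, and $\bar a=\alpha\bar u+\beta$ with $\alpha,\beta\in\KK_w$ and $\alpha\neq0$. In particular, $\KK_{u}=\KK_w(\bar a)$.
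\end{corollary}
\begin{proof}
We have $a\wedge w=\zero$, and some $y>w$ occurs in the expansion of $a$ over $\KK_w$. By Lemma \ref{l:support}, every cover of $w$ below $y$ equals $w\vee a$. The rest follows from parts (iii) and (i) of Proposition \ref{p:fibre}.
\end{proof}

The next two lemmas treat opposite situations. The first is about independent atoms, and the second about atoms that define the same field.

\begin{lemma}\label{l:boolean}
Let $G$ be an independent set of atoms, with join $g$. Then $\KK_g=\KK(\bar a:a\in G)$, and every atom below $g$ belongs to $G$.
\end{lemma}
\begin{proof}
By Corollary \ref{c:cover} and induction, the join of a subset $H\subset G$ has rank $|H|$, and its field is $\KK(\bar a:a\in H)$. So these joins are $2^{|G|}$ distinct elements of $[\zero,g]$.

Let $x\le g$ and $a\in G$, and let $w$ be the join of $G\setminus\{a\}$. Since $w\lessdot g$, Proposition \ref{p:fibre} (iii) and Corollary \ref{c:cover} give $\bar x\in\KK_w+\KK_w\bar a$. This holds for every $a\in G$. Hence the rational function $\bar x$ is a polynomial in the variables $\bar a$, of degree at most one in each of them. Such polynomials form a $\KK$-vector space of dimension $2^{|G|}$, and the $\bar x$ are linearly independent over $\KK$. So $[\zero,g]$ consists only of the joins of subsets of $G$.
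\end{proof}

\begin{lemma}\label{l:parallel}
Let $a$ be an atom and let $e$ have rank two. If $\KK_b=\KK_a$ for every atom $b\le e$, then $a\le e$.
\end{lemma}
\begin{proof}
Suppose that $a\not\le e$. By \eqref{e:meet} we have $ae=\zero\ell$ for some $\ell\in R_1$.

Let $b\le e$ be an atom. As $\KK(\bar a)=\KK(\bar b)$, the function $\bar a$ is a fractional linear function of $\bar b$. It is not an affine one, because $\zero,a,b$ are linearly independent. So there are $c_b,d_b,\kappa_b\in\KK$ with $(\bar a-c_b)(\bar b-d_b)=\kappa_b$. Multiplying by $\zero e$ we get
\[
(\ell-c_be)(b-d_b\zero)=\kappa_b\,\zero e .
\]
By Lemma \ref{l:colon}, no element $y\ge b$ occurs in $\ell-c_be$. In particular $c_b$ is the coefficient $c$ of $e$ in $\ell$, so it does not depend on $b$.

It follows that every $x$ occurring in $\ell-ce$ satisfies $x\wedge e=\zero$. Fix an atom $b\le e$. By \eqref{e:meet},
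\[
(\bar a-c)\,e^2=(\ell-ce)\,e\in\zero R_1\subset bR^b_1 .
\]
The factor $\bar a-c$ is a nonzero element of $\KK_b$, so $e^2\in bR^b_1$. This is impossible, since $e^2$ and the monomials $by$ with $y\ge b$ are distinct standard monomials of $R^b$.
\end{proof}

\begin{definition}
Let $x\in L$ and let $G$ be an independent set of atoms, none of which is below $x$. The pair $(x,G)$ is \emph{critical} if the field $\KK_x(\bar a:a\in G)$ has transcendence degree $|G|-1$ over $\KK_x$. For a critical pair we put
\[
J(x,G)=\{z\in(\zero,x): G\text{ is independent over }z\}.
\]
\end{definition}

Note that $x\ne\zero$ in a critical pair. The exchange property says that $J(x,G)$ is not empty, unless $x$ is an atom.

\begin{proposition}\label{p:exchange}
If $(x,G)$ is critical and $\rk x\ge2$, then $J(x,G)$ contains an atom.
\end{proposition}
\begin{proof}
Assume that $G$ is dependent over every atom below $x$. Choose $a\in G$ such that $G\setminus\{a\}$ is independent over $x$, and let $g$ be the join of $G\setminus\{a\}$. By Lemma \ref{l:boolean} and Corollary \ref{c:cover}, the element $a'=g\vee a$ covers $g$, and $\KK_{a'}=\KK_g(\bar a)$.

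Choose $e\le x$ of rank two, and let $b\le e$ be any atom. The functions $\bar b$ and $\bar e$ are algebraically independent over $\KK$ and lie in $\KK_x$. By the choice of $a$, they remain algebraically independent over $\KK_g$. In particular $b\not\le g$, so $e\wedge g=\zero$. By Corollary \ref{c:cover}, $g\vee b$ covers $g$ and has the field $\KK_g(\bar b)$. Since $G$ is dependent over $b$, the function $\bar a$ is algebraic over this field. Both $\KK_{g\vee b}$ and $\KK_{a'}$ are algebraically closed in $\KK_{\one}$ and have transcendence degree one over $\KK_g$. Therefore
\begin{equation}\label{e:same}
\KK_{g\vee b}=\KK_{a'}\ \text{ for every atom } b\le e,\qquad\text{and}\qquad \bar e\notin\KK_{a'} .
\end{equation}

Expand $e=\sum_{y\ge g}c_yy$ over $\KK_g$. By Lemma \ref{l:support}, a cover $y$ of $g$ with $c_y\ne0$ has the form $g\vee b$ for an atom $b\le e$, so that $\bar y\in\KK_{a'}$. As $\bar e\notin\KK_{a'}$, some $y$ with $c_y\ne0$ has rank at least $\rk g+2$. Pick $e'\in[g,y]$ of rank $\rk g+2$. By Lemma \ref{l:support} again, every atom of $[g,e']$ has the form $g\vee b$ for an atom $b\le e$.

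By \eqref{e:same} and Remark \ref{r:relative}, we may apply Lemma \ref{l:parallel} to $a'$ and $e'$ in $R^g$. It gives $a'\le e'$. Hence $a'=g\vee b$ for an atom $b\le e$. But $a'$ is the join of $G$, so $b\in G$ by Lemma \ref{l:boolean}. This is a contradiction, because no element of $G$ is below $x$.
\end{proof}

\section{Connectivity of the intervals}\label{s:conn}

The two inductions in this section follow the same plan. We fix an atom, remove a set of elements so that joining with this atom contracts the rest, and then put the removed elements back from the top down. The links that appear are joins of smaller posets of the kinds already treated. Both inductions run over all bounded ASL domains and all fields at once.

\begin{proposition}\label{p:critical}
If $(x,G)$ is critical, then $J(x,G)$ is $(\rk x-3)$-connected.
\end{proposition}
\begin{proof}
We use induction on $n=\rk x$. For $n=1$ there is nothing to prove. Let $n\ge2$ and $J=J(x,G)$. By Proposition \ref{p:exchange} there is an atom $b\in J$. Then $b\notin G$, and $G\cup\{b\}$ is independent. Put
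\[
\Omega=\{z\in J: z\not\ge b\text{ and } G\cup\{b\}\text{ is dependent over }z\}.
\]

Let $z\in J\setminus\Omega$ with $z\not\ge b$. Then $G\cup\{b\}$ is independent over $z$. Corollary \ref{c:cover} gives $\KK_{z\vee b}=\KK_z(\bar b)$, so $G$ is independent over $z\vee b$. In particular $z\vee b\ne x$, and thus $z\vee b\in J\setminus\Omega$. By Lemma \ref{l:top} (i), the poset $J\setminus\Omega$ is contractible.

Now add the elements of $\Omega$ one at a time, in order of weakly decreasing rank. Suppose that we add $z$, of rank $r$, and let $Q$ be the poset obtained. We have $1\le r\le n-1$.

All elements of $(\zero,z)$ belong to $J$, and none of them is above $b$. Those in $\Omega$ have not been added yet. The pair $(z,G\cup\{b\})$ is critical, so
\[
Q_{<z}=J(z,G\cup\{b\}).
\]
By induction this poset is $(r-3)$-connected.

All elements of $J$ above $z$ are already present. Since $G$ is independent over $z$, Corollary \ref{c:cover} shows that the elements $z\vee a$, for $a\in G$, form a set $G'$ of $|G|$ atoms of $[z,\one]$. None of them is below $x$. The same corollary shows that their functions are invertible affine transforms, over $\KK_z$, of the functions $\bar a$. By Remark \ref{r:relative}, the pair $(x,G')$ is critical for $R^z$, and its poset is $Q_{>z}$. By induction, $Q_{>z}$ is $(n-r-3)$-connected.

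The join $Q_{<z}*Q_{>z}$ is therefore $(n-4)$-connected. By Lemma \ref{l:top} (iii), each step preserves $(n-3)$-connectedness.
\end{proof}

\begin{theorem}\label{t:main}
Let $R$ be a bounded ASL domain on a lattice $L$, over any field. Then $L$ is homotopy Cohen-Macaulay. In particular, $L$ is Cohen-Macaulay over every field, and $R$ is Cohen-Macaulay.
\end{theorem}
\begin{proof}
By Corollary \ref{c:intervals}, $L$ is graded and all its intervals satisfy the hypothesis. By induction on $n=\rk\one$, it is enough to show that $P=(\zero,\one)$ is $(n-3)$-connected. We may assume that $n\ge2$. Fix an atom $b$ and put
\[
\Omega=\{z\in P: z\not\ge b,\text{ and }\bar b\in\KK_z\text{ or }\rk z=n-1\}.
\]
If $z\in P\setminus\Omega$ and $z\not\ge b$, then $z\vee b$ has rank $\rk z+1\le n-1$ by Corollary \ref{c:cover}. So $z\vee b\in P\setminus\Omega$, and $P\setminus\Omega$ is contractible.

Add the elements of $\Omega$ in order of weakly decreasing rank. Let $Q$ be the poset obtained on adding $z$, of rank $r$. Then $Q_{>z}=(z,\one)$, which is $(n-r-3)$-connected by induction. Furthermore,
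\[
Q_{<z}=\{y\in(\zero,z):\bar b\notin\KK_y\}.
\]
If $\bar b\notin\KK_z$, this is the whole interval $(\zero,z)$, which is $(r-3)$-connected by induction. If $\bar b\in\KK_z$, then the pair $(z,\{b\})$ is critical. In that case $Q_{<z}=J(z,\{b\})$, because each $\KK_y$ is algebraically closed in $\KK_{\one}$. So $Q_{<z}$ is $(r-3)$-connected by Proposition \ref{p:critical}. In both cases $Q_{<z}*Q_{>z}$ is $(n-4)$-connected, and we conclude by Lemma \ref{l:top} (iii).
\end{proof}

Call an element of $L$ a \emph{cone point} if it is comparable to all elements of $L$. Cone points may violate the bound without harm.

\begin{corollary}\label{c:cone}
Let $R$ be an ASL domain on a lattice $L$. Assume that, whenever a standard monomial $\gamma\delta$ with $\gamma\le\delta$ occurs in a product $xy$, either $\delta\le x\vee y$ or $\delta$ is a cone point. Then $L$ is homotopy Cohen-Macaulay and $R$ is Cohen-Macaulay.
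\end{corollary}
\begin{proof}
Let $p\ne\zero$ be a cone point. Put $t=p/\zero$ and $R'=\KK(t)[L]$, inside the field of fractions of $R$. The standard monomials not involving $p$ span $R'$ over $\KK(t)$. Suppose that $\sum_{i=0}^nt^is_i=0$, where the $s_i$ are $\KK$-linear combinations of them. Then $\sum_ip^i\,\zero^{n-i}s_i=0$ is a relation among distinct standard monomials of $R$, so all $s_i$ vanish. Hence these monomials form a basis of $R'$.

Let $T$ be a new variable of degree one. The domain $R'[T]$ is an ASL on $L$ over $\KK(t)$, with $T$ in the place of $p$. Its relations for incomparable pairs arise from those of $R$ by substituting $t\zero$ for $p$. They satisfy the same hypothesis, and they do not involve $T$. Repeating this for all cone points other than $\zero$, we reach a bounded ASL domain on $L$. Now Theorem \ref{t:main} applies.
\end{proof}

The Hibi ring of a distributive lattice is graded by the join-irreducible elements. Any grading of this kind forces boundedness.

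\begin{corollary}\label{c:fine}
Let $R$ be an ASL domain on a lattice $L$. Suppose that $R$ has an $\NN^m$-grading for which the elements of $L$ are homogeneous, and that
\[
x\le y\iff\supp(\deg x)\subset\supp(\deg y).
\]
Then $L$ is homotopy Cohen-Macaulay and $R$ is Cohen-Macaulay.
\end{corollary}
\begin{proof}
If $\gamma\delta$ occurs in $xy$, then
\[
\supp(\deg\delta)\subset\supp(\deg x)\cup\supp(\deg y)\subset\supp(\deg(x\vee y)).
\]
So $\delta\le x\vee y$, and $R$ is bounded.
\end{proof}

\begin{remark}\label{r:limit}
Boundedness enters only through Remark \ref{r:lower} and Lemma \ref{l:atom}, but Proposition \ref{p:fibre} is false without it. Take the lattice $\zero<a,b<w<\one$, with $a$ and $b$ incomparable, and the single relation $ab=\zero\one$. Then $w$ has rank two, while $\KK_w$ has transcendence degree three. The generic fibre of the projection given by $[\zero,w]$ is a point rather than a line. In this example the offending element is a cone point, so Corollary \ref{c:cone} applies. We do not know how to deal with such a loss of dimension in general.
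\end{remark}

\begin{thebibliography}{MMT26}

\bibitem[Bj\"o95]{Bjo95}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[BW83]{BW83}
A.~Bj\"orner and J.~W.~Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem[CV20]{CV20}
A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem[DEP82]{DEP82}
C.~De~Concini, D.~Eisenbud and C.~Procesi, \emph{Hodge algebras}, Ast\'erisque \textbf{91}, Soci\'et\'e Math\'ematique de France, 1982.

\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Introduction to algebras with straightening laws}, Ring Theory and Algebra III, Lecture Notes in Pure and Appl. Math. \textbf{55}, Dekker, 1980, 243--268.

\bibitem[Hib87]{Hib87}
T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, 1987, 93--109.

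\bibitem[HQ26]{HQ26}
T.~Hibi and A.~A.~Qureshi, \emph{An algebra with straightening laws which is an integral domain and which is not Cohen--Macaulay}, arXiv:2611.28761.

\bibitem[HW85]{HW85}
T.~Hibi and K.-i.~Watanabe, \emph{Study of three-dimensional algebras with straightening laws which are Gorenstein domains I}, Hiroshima Math. J. \textbf{15} (1985), 27--54.

\bibitem[KS95]{KS95}
M.~Kalkbrener and B.~Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

\bibitem[MMT26]{MMT26}
K.~Matsushita, S.~Miyashita and K.~Tani, \emph{Algebras with straightening laws on join- or meet-semidistributive lattices}, arXiv:2608.17438.

\bibitem[Ter94]{Ter94}
N.~Terai, \emph{Some remarks on algebras with straightening laws}, J. Pure Appl. Algebra \textbf{95} (1994), 87--101.

\bibitem[WW86]{WW86}
M.~L.~Wachs and J.~W.~Walker, \emph{On geometric semilattices}, Order \textbf{2} (1986), 367--385.

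\end{thebibliography}

\end{document}
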